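\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}
\begin{document}

\title{The probability of phase locking of two interacting cardiac pacemakers with refractory time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two pulse-coupled pacemakers with a refractory time $\delta$ are considered. For monotone phase resetting, the total measure of all phase locking areas is determined in two regimes. As $\delta\to1$ with a fixed shape of the response, every area shrinks to a line, but the total measure converges, at a power rate, to a positive limit. For weak coupling the total measure is given by an explicit series, with an almost quadratic error that is uniform in $\delta$. Both results are proved for unidirectional and for mutual interaction. Consequences for parasystolic rhythms are discussed.
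\end{abstract}

\noindent{\bf Short title:} Probability of phase locking of two pacemakers

\section{Introduction}

The heart is an excitable medium in which several groups of cells are able to fire spontaneously. When an ectopic focus competes with the sinus node, each source resets the other, except during the refractory part of the cycle. The resulting rhythm may be periodic or aperiodic, and circle maps are the usual tool for deciding which [Glass {\it et al.}, 1983]. Without resetting, the beat patterns obey the three gap theorem [Slater, 1967; Glass {\it et al.}, 1986].

A model with both mutual resetting and a refractory time $\delta$ was introduced in [Loskutov {\it et al.}, 2002] and extended in [Rybalko \& Zhuchkova, 2005]. Its phase diagrams were obtained numerically. They indicate that a moderate refractory time widens the locking areas (Arnold tongues), and that the areas collapse to lines as $\delta\to1$. A diagram shows finitely many areas, however, so it does not determine how likely locking is.

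Rigorous results do not settle this question either. Some concern individual tongues: their first-order opening [Banerjee, 2014], their pinching [Boyland, 2025], and $1:1$ locking under weak reciprocal impulses [Buescu \& Oliveira, 2026]. The union of all tongues has small measure near rotations in the analytic and $C^3$ classes [Arnold, 1961; Herman, 1977] and full measure for critical maps [\'Swi\k{a}tek, 1988]. For analytic families there are computer-assisted bounds [Figueras {\it et al.}, 2020]. But the cardiac map is not even $C^2$, and its second derivative grows without bound as $\delta\to1$. Moreover, we shall see that in this limit the measure is carried by tongues of unbounded order.

In this paper all tongues are estimated simultaneously, with constants independent of $\delta$ (Theorem 1). This gives the probability of locking at weak coupling (Theorem 2) and a limit law for long refractory time (Theorem 3), which is our main result. The limit law needs no smallness of the response beyond its monotonicity. For unidirectional coupling a version of it holds also where tongues overlap (Theorem 4). To our knowledge these results are new.

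\section{Refractory Tissue as a Dynamical System}

Let $L=1-\delta\in(0,1]$ be the sensitive fraction of the cycle. The phase response curve (PRC) of [Loskutov {\it et al.}, 2002] has the shape
\begin{equation}\label{h}
h(u)=Cu^2(\tfrac12-u)(1-u)^2,\qquad 0\le u\le1,\quad C=20\sqrt5,
\end{equation}
which we extend by zero. Here $\max h=-\min h=2/5$ and $-5\sqrt5/4\le h'\le\sqrt5$. Stimulation with period $a$ and amplitude $\gamma$ gives
\begin{equation}\label{one}
x\mapsto x+a+\gamma h\bigl((x-\delta)/L\bigr)\pmod 1 .
\end{equation}

We work with the wider class
\begin{equation}\label{F}
F_\omega(x)=x+\omega+f_\omega(x),\qquad
f_\omega(x)=L\sum_{i\in\mathbb Z}\psi_\omega\Bigl(\frac{x-i}{L}\Bigr),\qquad\omega\in\mathbb R .
\end{equation}
For constants $0<\kappa\le K$ and $0<c\le1/2$ we assume the following.
\begin{itemize}
\item[(H1)] $\psi_\omega$ vanishes outside an open interval $J_\omega\subset(-1,1)$ of length one, $\psi_\omega'$ is Lipschitz, and $\Var\psi_\omega''\le\kappa$.
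\item[(H2)] $\int|\psi''_\omega-\psi''_{\omega'}|\le\kappa|\omega-\omega'|$.
\item[(H3)] $1+\psi'_\omega\ge c$, that is, resetting is monotone.
\item[(H4)] $F_\omega(x)-F_{\omega'}(x)\ge c(\omega-\omega')$ for $\omega>\omega'$.
\end{itemize}
We call $LJ_\omega+\mathbb Z$ the {\it window}. After a shift of $x$, the map (\ref{one}) is the case $\omega=a$, $\psi=(\gamma/L)h$. For $\gamma\ge0$ it is monotone if $\gamma/L<4/(5\sqrt5)$. Thus the natural measure of coupling is $\gamma/L$.

With variations and integrals taken over one period, the hypotheses give
\begin{equation}\label{basic}
\begin{gathered}
|f_\omega|,\ \Var f_\omega\le\kappa L,\qquad \textstyle\int|f_\omega''|\le\kappa,\qquad |f_\omega''|,\ \Var f_\omega''\le\kappa/L,\\
|f_\omega-f_{\omega'}|\le\kappa L|\omega-\omega'|,\qquad \Var\log F'_\omega\le V:=\kappa/c .
\end{gathered}
\end{equation}
In particular (H4) is automatic if $\kappa L\le1/2$ or if $\psi$ does not depend on $\omega$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $K$ and $c$, and never on $L$. We write $\osc=\max-\min$.

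For a reduced fraction $p/q$, let $\Delta_{p/q}$ be the closed interval of those $\omega$ for which $F_\omega$ has rotation number $p/q$. For an interval $\Omega$ of length at most one, put
\[
\Lambda_L(\Omega)=\sum_{p/q\in\Omega}|\Delta_{p/q}| .
\]
The rotation number is within $\kappa L$ of $\omega$, so $\Lambda_L(\Omega)$ differs by $O(\kappa L)$ from the measure of the locked parameters in $\Omega$. For the map (\ref{one}), $\Lambda_L([0,1))$ is exactly the probability of locking when $a$ is uniformly distributed in $[1,2]$.

\section{Analytical Model with an Arbitrary Order of Impulses}

Let two pacemakers have periods $1$ and $a$. A pulse reaching the first one at phase $\vartheta$ postpones its next beat by $\gamma h((\vartheta-\delta)/L)$. For the second one, $\gamma$ is replaced by $\varepsilon$. The map derived from these rules in [Loskutov {\it et al.}, 2002] presupposes that the pacemakers fire alternately. We first remove this restriction.

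Let $z\in[-1,a)$ be the scheduled time of the next beat of the second pacemaker minus that of the first. If $z<0$, the second fires and meets the first at phase $1+z$. If $z\ge0$, the first fires and meets the second at phase $1-z/a$. Hence one beat produces
\begin{equation}\label{z}
z\mapsto\begin{cases}
z+a-\gamma h(1+z/L),& z<0,\\
z-1+\varepsilon h\bigl(1-z/(aL)\bigr),& z\ge0 .
\end{cases}
\end{equation}
The first branch followed by the second is the earlier map, in the variable $1+z$.

Since $-1\equiv a$ modulo $1+a$, both branches contain the same rotation. Put $x=z/(1+a)$ and $\omega=a/(1+a)$. Then (\ref{z}) becomes (\ref{F}), with $J_\omega=(\omega-1,\omega)$ and
\begin{equation}\label{two}
\psi_\omega(u)=(1-\omega)\Bigl[\frac{\varepsilon}{L}\,h\Bigl(1-\frac u\omega\Bigr)-\frac{\gamma}{L}\,h\Bigl(1+\frac{u}{1-\omega}\Bigr)\Bigr].
\end{equation}
An $N:M$ rhythm, with $N$ beats of the second pacemaker for $M$ beats of the first, has rotation number $M/(N+M)$.

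We use (\ref{two}) on a compact subinterval of $(0,1)$ containing a neighbourhood of $\overline\Omega$, and continue it as a constant in $\omega$ on each side. Translations and dilations act on a compactly supported function of bounded variation in a Lipschitz way in the integral norm. So (H1) and (H2) hold with $\kappa$ proportional to $(|\gamma|+|\varepsilon|)/L$, the factor depending on the subinterval. For $\gamma,\varepsilon\ge0$, (H3) requires $\sqrt5\,\gamma<L$ and $\sqrt5\,\varepsilon<aL$. Each half of the window is then preserved by resetting, so (\ref{z}) does map $[-1,a)$ to itself.

The map is then a circle homeomorphism. Consequently, for monotone resetting, areas with different ratios $N:M$ cannot overlap, even under mutual coupling.

\section{Widths of the Phase Locking Areas}

Put
\[
s=qL,\qquad w_\omega(s)=\osc_u\sum_{k\in\mathbb Z}\psi_\omega(u+k/s).
\]
For $s\le1$ this is $\osc\psi_\omega$. For a periodic function $g$ let $P_g(x)=\sum_{j=0}^{q-1}g(x+j/q)$, so that $\osc P_{f_\omega}=Lw_\omega(s)$. Since $P_g'$ and $P_g''$ have period $1/q$ and zero mean,
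\begin{equation}\label{P}
\osc P_g\le\frac1q\int_0^{1/q}|P_g''|\le\min\Bigl\{\frac1q\int_0^1|g''|,\ \frac{\Var g''}{q^2}\Bigr\}.
\end{equation}
In particular $w_\omega(s)\le\kappa\min(1,s^{-2})$.

\subsection{Rhythms of short period}

\begin{proposition}\label{short}
Let $s\le1$. Then $\omega\in\Delta_{p/q}$ if and only if $p-q\omega=L\psi_\omega(u)$ for some $u$. For $\omega\ne p/q$ the cycles correspond one-to-one to the solutions $u$, and have multipliers $1+\psi'_\omega(u)$. Moreover,
\begin{equation}\label{shortw}
|\Delta_{p/q}|=(L/q)\,w_{p/q}(s)+O(\kappa^2L^2/q^2).
\end{equation}
\end{proposition}

\begin{proof}
If there is a solution, there is one in $\overline{J_\omega}$. For it, induction gives
\[
F_\omega^j(Lu)=L\bigl(u+(1-j/q)\psi_\omega(u)\bigr)+jp/q,\qquad1\le j\le q .
\]
Indeed, the bracket lies in $\overline{J_\omega}$ by (H3). For $0<j<q$ the number $jp/q$ is at distance at least $1/q\ge L$ from $\mathbb Z$, so these points miss the window. Thus $Lu$ is periodic, with the stated multiplier.

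Conversely, a cycle missing the window forces $\omega=p/q$. Suppose that a cycle contains a point $Lu$ of the window. By the same computation, the $q$th iterate of $x+\omega'+f_\omega(x)$, with $\omega'=(p-L\psi_\omega(u))/q$, sends $Lu$ to $Lu+p$. This iterate is strictly increasing in $\omega'$, so $\omega'=\omega$.

The ends of $\Delta_{p/q}$ therefore satisfy $\omega=p/q-(L/q)\max\psi_\omega$ and $\omega=p/q-(L/q)\min\psi_\omega$. Now (\ref{shortw}) follows from (H2).
\end{proof}

\subsection{Rhythms of long period}

Let $s>1$. Expand $p/q$ as a continued fraction with partial quotients $a_i$, the last being at least two, and convergents $p_i/q_i$. Define $m$ and $n\ge1$ by
\[
q_m\le1/L<q_{m+1},\qquad q=q_{m+n},
\]
and put
\[
b_1=q_{m+1}L,\qquad b_i=a_{m+i}\quad(2\le i\le n),\qquad A=b_1+\dots+b_n .
\]
So $n$ and $A$ count only those levels of the expansion which resolve the window.

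\begin{theorem}\label{width}
Let $s>1$ and $\lambda=(1+e^{-4K/c})^{-1/2}<1$. Then
\begin{itemize}
\item[(a)] $|\Delta_{p/q}|\lesssim\kappa\lambda^n/q^2$;
\item[(b)] $|\Delta_{p/q}|\lesssim\kappa/(sq^2)$ if $\kappa A\le1/16$;
\item[(c)] $|\Delta_{p/q}|=(L/q)\,w_{p/q}(s)+O(\kappa^2A/q^2)$.
\end{itemize}
\end{theorem}

The Denjoy--Koksma inequality and the Schwarzian derivative used below are classical tools [Herman, 1979]; for earlier parameter estimates near rationals see [Tsujii, 1992]. The additional task here is to make every bound independent of $L$.

\begin{proof}
Let $\omega\in\Delta_{p/q}$, $F=F_\omega$, $f=f_\omega$ and $G=F^q-p$. Enumerate a lifted cycle in increasing order, so that $y_{k+q}=y_k+1$ and $F(y_k)=y_{k+p}$. Put $I_k=[y_k,y_{k+1}]$ and $\ell=\max|I_k|$. For $I=I_k$, any $q$ consecutive images of $I$ tile the circle. Hence
\begin{equation}\label{dist}
(F^j)'\asymp|F^jI|/|I|\quad\text{on }I,\qquad0\le j\le q .
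\end{equation}

{\it Step 1. For $i\le m+n$,}
\begin{equation}\label{DK}
|\log(F^{q_i})'|\le4V,\qquad|F^{q_i}(x)-x-q_ip/q|\le4\kappa L .
\end{equation}
Let $g$ be periodic and of bounded variation, and let $x\in I_k$. Replacing $F^jx$ by $y_{k+jp}$ changes $\sum_{j<q_i}g(F^jx)$ by at most $\Var g$. The new sum samples the function $t\mapsto g(y_{\lfloor qt\rfloor})$ along $q_i$ steps of the rotation by $p/q$. As $|p/q-p_i/q_i|\le q_i^{-2}$, there is one sample in each of $q_i$ equal arcs. So this sum is within $\Var g$ of $q_i$ times the integral of that function, and the original sum has oscillation at most $4\Var g$. Take $g=\log F'$ and $g=f$. Both expressions in (\ref{DK}) vanish somewhere, which proves the claim.

{\it Step 2. We have $\ell\lesssim\lambda^nL$.}
Put $r_i=|q_ip-p_iq|$ and $\ell(r)=\max_k(y_{k+r}-y_k)$. By the best approximation property of convergents, the first $q_{m+1}$ images of $[y_k,y_{k+r_m}]$, counting the arc itself, have disjoint interiors on the circle. One of them has length at most $1/q_{m+1}<L$. By disjointness, the total change of length along these images is at most $\Var f$. Therefore $\ell(r_m)\le(1+\kappa)L$.

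The map $F^{q_i}-p_i$ shifts indices by $\pm r_i$. By (\ref{DK}), adjacent arcs of index length $r_i$ have lengths in ratio at most $e^{4V}$, so $\ell(r_i)\le\lambda^2\ell(2r_i)$. It remains to use $2r_{i+2}\le r_i$ and $r_{m+n-1}=1$.

{\it Step 3. On $I=I_k$ we have $|G(x)-x|\lesssim(\kappa\ell/L)|I|$.}
Regard $\mathcal SF=(F''/F')'-\frac12(F''/F')^2$ as a signed measure. By (\ref{basic}), its total variation on the circle is $O(\kappa/L)$. The identity $\mathcal SG=\sum_{j<q}(\mathcal SF\circ F^j)((F^j)')^2$ holds for measures, because the factors $(F^j)'$ are Lipschitz. With (\ref{dist}) it gives, for the interior $I^\circ$,
\[
|\mathcal SG|(I^\circ)\lesssim\sum_{j<q}\frac{|F^jI|}{|I|}\,|\mathcal SF|(F^jI^\circ)\lesssim\frac{\kappa\ell}{L|I|}.
\]
The function $v=(G')^{-1/2}\asymp1$ satisfies $v''=-\frac12v\,\mathcal SG$. It has equal values at the ends of $I$, since they belong to one cycle. So $v'$ has zero mean on $I$, and $|v'|\lesssim\kappa\ell/(L|I|)$. Also $v=1$ somewhere in $I$. Hence $|G'-1|\lesssim\kappa\ell/L$, and we integrate from $y_k$.

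{\it Step 4. Passage to the parameter.}
Choose $0<j<q$ and $i$ with $jp-iq=1$. Put $R=F^j-i$ and $d_\omega(x)=R(x)-x$. Then $R(y_k)=y_{k+1}$. Since $j$ equals $q_{m+n-1}$ or $q-q_{m+n-1}$, (\ref{DK}) gives $R'\asymp1$. For $x\in I=I_k$ we have $I\subset[R^{-1}x,Rx]$ and $[x,Rx]\subset I\cup RI$. Thus $d_\omega(x)\asymp|I|$. By (H4), $d_\omega(x)$ increases with $\omega$.

The value $G_\omega(x)$ is Lipschitz in $\omega$. By (H4), (\ref{dist}) and the Cauchy--Schwarz inequality, for almost every $\omega\in\Delta_{p/q}$,
\begin{equation}\label{par}
\partial_\omega G(x)\ge c\sum_{j=1}^q\frac{G'(x)}{(F^j)'(x)}\gtrsim|I|\sum_{j=1}^q\frac1{|F^jI|}\ge q^2|I|\asymp q^2d_\omega(x).
\end{equation}
Write $\Delta_{p/q}=[\omega_0,\omega_1]$ and let $x$ be fixed by $G_{\omega_1}$. Integrating (\ref{par}), and using Step 3 at $\omega_0$, we get
\[
q^2d_{\omega_0}(x)\,|\Delta_{p/q}|\lesssim x-G_{\omega_0}(x)\lesssim(\kappa\ell/L)\,d_{\omega_0}(x).
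\]
Thus, with $\ell$ taken at $\omega_0$,
\begin{equation}\label{key}
|\Delta_{p/q}|\lesssim\kappa\ell/(Lq^2).
\end{equation}
Together with Step 2 this proves (a). If $\kappa A>1/16$, then (c) follows from (a) and (\ref{P}). From now on let $\kappa A\le1/16$.

{\it Step 5. For $0\le j\le q$,}
\begin{equation}\label{near}
(F^j)'=e^{O(\kappa A)},\qquad F^j(x)=x+jp/q+O(\kappa AL).
\end{equation}
Put $Q=q_{m+1}$, and let $\nu$ be the largest number of visits to the window among $Q$ consecutive points of an orbit. Then $|F^jx-x-j\omega|\le\nu\kappa L$ for $j\le Q$. Hence $Q|\omega-p/q|\le\nu\kappa L$, and $|F^jx-x-jp/q|\le2\nu\kappa L$ for $j\le Q$. The points $x+jp/q$, $0\le j<Q$, are separated on the circle by at least $r_m/q\ge1/(2Q)$. Counting those within $2\nu\kappa L$ of the window gives
\[
\nu\le1+2QL(1+4\nu\kappa)\le1+2b_1+\nu/2 .
\]
So $\nu\le6b_1$, which proves (\ref{near}) for $j\le Q$. A general $j\le q$ is the sum of a number not exceeding $Q$ and of at most $a_{i+1}$ copies of each $q_i$, $m<i<m+n$. Apply (\ref{DK}) to each copy.

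It follows that $q|I_k|=e^{O(\kappa A)}$ for every $k$. Then (\ref{key}) gives (b).

{\it Step 6. The leading term.}
On $I=I_k$ put
\[
\bar x=y_k+\frac{x-y_k}{q|I|},\qquad t_j=\bar x+jp/q,\qquad Z(x)=G(x)-x-P_f(\bar x).
\]
The chain rule and (\ref{near}) give, almost everywhere,
\[
Z''(x)=\sum_{j<q}\bigl[e^{O(\kappa A)}f''(F^jx)-e^{O(\kappa A)}f''(t_j)\bigr].
\]
Also $|F^jx-t_j|\le\eta$ for some $\eta=O(\kappa AL)$, since $1/q<L$. As $x$ and $j$ vary, $t_j$ covers the circle once. Therefore
\[
\int_I|Z''|\lesssim\int_0^1\Var_{[t-\eta,t+\eta]}f''\,dt+\kappa A\int_0^1|f''|
\le\frac{2\eta\kappa}L+\kappa^2A\lesssim\kappa^2A .
\]
The function $Z$ has equal values at the ends of $I$, so $\osc_IZ\le|I|\int_I|Z''|\lesssim\kappa^2A/q$. By (H2) and (\ref{P}), replacing $f_\omega$ by $f_{p/q}$ changes $\osc P_f$ by at most $\kappa|\omega-p/q|/q\le\kappa^2/q$. Thus on every $I_k$,
\[
\osc\bigl(G(x)-x\bigr)=Lw_{p/q}(s)+O(\kappa^2A/q).
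\]
At $\omega_0$ the maximum of $G(x)-x$ is zero, and at $\omega_1$ its minimum is zero. So across $\Delta_{p/q}$ the minimum rises by $Lw_{p/q}(s)+O(\kappa^2A/q)$. On the other hand, $\partial_\omega G=q(1+O(\kappa A))$ by (\ref{basic}) and (\ref{near}). Since $|\Delta_{p/q}|\lesssim\kappa/q^2$, (c) follows.
\end{proof}

\subsection{Summation over the rhythms}

Let $\sum^{(n)}$ denote summation over the fractions $p/q\in\Omega$ with $s>1$ and a given value of $n$.

\begin{lemma}\label{sum}
For $0<\theta<1$, $T\ge1$ and $S\ge2$,
\[
\sum\nolimits^{(n)}\frac{s^\theta}{q^2}\le2\Bigl(\frac{4^\theta}{1-\theta}\Bigr)^n,\qquad
\sum\nolimits^{(n)}_{A>T}\frac1{q^2}\le\frac{4n^2}T,\qquad
\sum_{p/q\in\Omega,\ 1<s\le S}\frac A{q^2}\lesssim\log^3S .
\]
\end{lemma}

\begin{proof}
We work modulo one. Define $m$ and $b_1,b_2,\dots$ as above for a uniformly distributed irrational $\xi$. Those $\xi$ whose expansion begins with that of $p/q$ form a set of measure at least $1/(2q^2)$, on which $b_1,\dots,b_n$ are those of $p/q$. For fixed $n$ these sets are disjoint, because $p/q$ is the $n$th convergent of $\xi$ with denominator above $1/L$. So each sum $\sum^{(n)}$ with weights $q^{-2}$ is at most twice the corresponding expectation.

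If $b_1>t$, then $j\xi$ is within $L/t$ of an integer for some $1\le j\le1/L$. This has probability at most $2/t$. For $i\ge2$, the probability of $b_i>t$, given all earlier partial quotients, is also at most $2/t$. Indeed, for an integer $k\ge1$ the conditional probability of $a_{j+1}\ge k$ is $(q_j+q_{j-1})/(kq_j+q_{j-1})$.

Hence the conditional mean of $(2b_i)^\theta$ is at most $4^\theta/(1-\theta)$. As $s\le\prod_{i\le n}2b_i$, the first bound follows. If $A>T$, some $b_i$ exceeds $T/n$, which gives the second. If $s\le S$, then every $b_i\le S$, and $n\lesssim\log S$ because $q_{i+2}\ge2q_i$. The mean of $\min(b_i,S)$ is $O(\log S)$, and summing over $i\le n$ and over $n$ gives the third.
\end{proof}

Fix $\theta\in(0,1)$ with $\lambda4^\theta<1-\theta$. Theorem \ref{width}(a) and the first bound give, for all $S\ge1$ and all $L$,
\begin{equation}\label{tail}
\sum_{p/q\in\Omega,\ qL>S}|\Delta_{p/q}|\lesssim\kappa S^{-\theta}.
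\end{equation}

\section{Phase Diagrams and the Probability of Locking}

\subsection{Weak interaction}

\begin{theorem}\label{weak}
Assume (H1) and (H2) with $\kappa\le1/2$. For every $L\in(0,1]$,
\[
\Lambda_L(\Omega)=\sum_{p/q\in\Omega}\frac Lq\,w_{p/q}(qL)+O\Bigl(\kappa^2\log^3\frac1\kappa\Bigr),
\]
with an absolute implied constant. The same bound holds for the sum of the absolute errors of the individual widths.
\end{theorem}

\begin{proof}
All the hypotheses hold with $K=c=1/2$. Put $S=1/\kappa$. By (\ref{shortw}), the errors with $s\le1$ add up to $O(\kappa^2)$. By Theorem \ref{width}(c) and Lemma \ref{sum}, those with $1<s\le S$ add up to $O(\kappa^2\log^3S)$.

Now let $s>S$. The terms of the series, and the widths with $\kappa A\le1/16$, are $O(\kappa/(Lq^3))$ by (\ref{P}) and Theorem \ref{width}(b). Their sum is $O(\kappa/S)=O(\kappa^2)$. By Theorem \ref{width}(a) and Lemma \ref{sum}, the remaining widths add up to $O(\sum_n\kappa\lambda^n\cdot n^2\kappa)=O(\kappa^2)$.
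\end{proof}

\subsection{Long refractory time}

Let $\mathcal T=\{(\alpha,\beta)\in(0,1)^2:\alpha+\beta\ge1\}$. We use the three gap theorem in the following form [Slater, 1967]. For irrational $\omega$ there is a unique pair of fractions $p_-/q_-<\omega<p_+/q_+$, with $p_+q_--p_-q_+=1$, such that
\[
(\alpha,\beta)=\Bigl(\frac{q_-\omega-p_-}L,\ \frac{p_+-q_+\omega}L\Bigr)\in\mathcal T .
\]
Rescale an arc of length $L$ to $[0,1)$. The first return of the rotation by $\omega$ translates the pieces $[0,1-\alpha)$, $[1-\alpha,\beta)$ and $[\beta,1)$ by $\alpha$, $\alpha-\beta$ and $-\beta$. The return times are $q_-$, $q_-+q_+$ and $q_+$.

To a triple $(\omega,\alpha,\beta)$ we attach the {\it reduced map}
\[
\tilde F(x)=x+\tilde\omega+\tilde L\sum_i\psi_\omega\Bigl(\frac{x-i}{\tilde L}\Bigr),\qquad
\tilde\omega=\frac\alpha{\alpha+\beta},\quad\tilde L=\frac1{\alpha+\beta}.
\]
Its refractory time $1-\tilde L$ is less than $1/2$.

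\begin{proposition}\label{red}
Let $\omega$ be irrational, and let $u+\psi_\omega(u)$ map $J_\omega$ into itself, not necessarily monotonically. Then the cycles of $F_\omega$ and $\tilde F$ correspond one-to-one, with equal multipliers. Their periods satisfy $q\ge\min(q_-,q_+)\,\tilde q$.
\end{proposition}

\begin{proof}
In units of the window, the rotation in $\tilde F$ is the rotation by $\alpha$ of a circle of length $\alpha+\beta$. Its first return to $[0,1)$ consists of the same three translations, with return times $1,2,1$. For both maps, the first return to the window is $u+\psi_\omega(u)$ followed by these translations. All orbits enter the window: for $F_\omega$ because $\omega$ is irrational, and for $\tilde F$ because $0<\alpha<1$. The assertions follow.
\end{proof}

Let $E\subset\Omega\times\mathcal T$ be the set on which the reduced map has a rational rotation number. It does not depend on $L$.

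\begin{theorem}\label{limit}
Fix a family $\psi_\omega$ satisfying (H1)--(H3). As $L=1-\delta\to0$,
\[
\Lambda_L(\Omega)=\Lambda_0(\Omega)+O(L^{\theta/260}),\qquad
\Lambda_0(\Omega)=\frac6{\pi^2}\int_E\frac{d\omega\,d\alpha\,d\beta}{\alpha\beta}.
\]
With $\Li_2(t)=\sum_{k\ge1}t^k/k^2$, the limit satisfies
\begin{equation}\label{lower}
\Lambda_0(\Omega)\ge\frac6{\pi^2}\int_\Omega\bigl[\Li_2(\max\psi_\omega)+\Li_2(-\min\psi_\omega)\bigr]d\omega ,
\end{equation}
so it is positive unless the response vanishes on $\Omega$. For $\kappa\le1/2$,
\begin{equation}\label{both}
\Lambda_0(\Omega)=\frac6{\pi^2}\int_\Omega\int_0^\infty w_\omega(s)\,ds\,d\omega+O\Bigl(\kappa^2\log^3\frac1\kappa\Bigr).
\end{equation}
\end{theorem}

Let $\mu_L$ be the image of Lebesgue measure on $\Omega$ under $\omega\mapsto(\omega,\alpha,\beta)$. Let $\mu$ have density $6/(\pi^2\alpha\beta)$ on $\Omega\times\mathcal T$. Both have mass $|\Omega|$. Limit laws for the three gap parameters are known [Marklof, 2000; Caglioti \& Golse, 2010]. They do not imply the theorem, because $E$ is a union of infinitely many tongues and its boundary need not have measure zero. This is where (\ref{tail}) is needed. First we record a quantitative form of the convergence $\mu_L\to\mu$, proved by the usual method of Kloosterman sums.

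\begin{lemma}\label{equi}
Let $0<\eta\le1$. Let $\zeta:\mathbb R^3\to[0,1]$ have Lipschitz constant $1/\eta$ and vanish outside $\Omega\times(\mathcal T\cap\{\alpha,\beta\ge\eta\})$. Then $\int\zeta\,d\mu_L=\int\zeta\,d\mu+O(\eta^{-4}L^{1/10})$.
\end{lemma}

\begin{proof}
For a given pair of fractions put $X=Lq_-$ and $Y=Lq_+$. Then $Y\alpha+X\beta=1$, $d\omega=L^2d\alpha/X$ and $|\omega-p_-/q_-|\le L$. Hence
\begin{gather*}
\int\zeta\,d\mu_L=L^2\sum g(p_-/q_-,Lq_-,Lq_+)+O(L/\eta),\\
g(\omega,X,Y)=\int\zeta\Bigl(\omega,\alpha,\frac{1-Y\alpha}X\Bigr)\frac{d\alpha}X ,
\end{gather*}
where the sum is over $q_\pm\ge1$ and $p_-q_+\equiv-1\pmod{q_-}$. The function $g$ is $(X^2+Y^2)^{-1/2}$ times the integral of $\zeta$ along a line. It vanishes unless $X+Y\ge1$ and $X,Y\le1/\eta$. So it is bounded by $2$ and has Lipschitz constant $O(1/\eta)$.

Weil's bound has the following standard consequence (see [Boca {\it et al.}, 2000]). For intervals $I,J$ of length at most $q$, the congruence $xy\equiv-1\pmod q$ has $\varphi(q)|I||J|/q^2+O(q^{3/5})$ solutions in $I\times J$, where $\varphi$ is Euler's function.

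Cover the support of $g$ by $O(\eta^{-2}\sigma^{-3})$ cubes of side $\sigma\le1$, and put $Q=2/(\eta L)$. For each cube, split the range of $q_+$ into pieces of length at most $q_-$, apply the last formula, and use $\sum_{q\le t}\varphi(q)/q=6t/\pi^2+O(\log(2+t))$. The cube is found to contain $6\sigma^3/(\pi^2L^2)+O(Q^{8/5})$ points of the sum. Therefore
\[
L^2\sum g=\frac6{\pi^2}\int g+O\bigl(\sigma\eta^{-3}+\eta^{-2}\sigma^{-3}L^2Q^{8/5}\bigr).
\]
Take $\sigma=L^{1/10}$. Finally, substitute $Y=(1-X\beta)/\alpha$ and integrate over $0<X<1/\beta$. This gives $\int g=\int\zeta/(\alpha\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $\kappa L\le1/2$, so that (H4) holds. By Proposition \ref{red}, $\Lambda_L(\Omega)=\mu_L(E)+O(L)$. For $R\ge1$ let $E_R$ be the part of $E$ where $\tilde q\le R$.

{\it Long reduced periods.} If $\min(q_-,q_+)\le R^{-1/2}/L$, then $j\omega$ is within $L$ of an integer for some $1\le j\le R^{-1/2}/L$. Such $\omega\in\Omega$ have measure at most $2R^{-1/2}$. For the other $\omega$, the inequality $\tilde q>R$ implies $qL>R^{1/2}$. By (\ref{tail}), applied to two unit intervals covering the possible rotation numbers,
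\begin{equation}\label{t2}
\mu_L(E\setminus E_R)\lesssim R^{-\theta/2}.
\end{equation}

{\it Short reduced periods.} If two lifted circle homeomorphisms differ by at most $t$, the ends of their tongues in an additive parameter differ by at most $t$. So the ends in $\tilde\omega$ of each tongue of $\tilde F$ are Lipschitz functions of $(\omega,\tilde L)\in\Omega\times[\frac12,1]$, with a common constant. The change from $(\alpha,\beta)$ to $(\tilde\omega,\tilde L)$ is bi-Lipschitz on $\mathcal T$.

Let $B$ be $E_R$ or its complement in $\Omega\times\mathcal T$. There are $O(R^2)$ tongues in $E_R$, so the $2\eta$-neighbourhood of $\partial B$ has volume $O(R^2\eta)$. A set of volume $v$ has $\mu$-measure $O(\sqrt v)$. Indeed, $\mu\{\min(\alpha,\beta)<t\}=O(t)$, and the density is $O(1/t)$ elsewhere.

Apply Lemma \ref{equi} to $\zeta=\min(1,d/\eta)$, where $d$ is the distance to the complement of $B\cap\{\alpha,\beta\ge\eta\}$. This bounds $\mu_L(B)$ from below. Using both choices of $B$, and the equality of the total masses, we obtain
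\begin{equation}\label{t3}
|\mu_L(E_R)-\mu(E_R)|\lesssim R\sqrt\eta+\eta^{-4}L^{1/10}.
\end{equation}
In particular $\mu_L(E_{R'}\setminus E_R)\to\mu(E_{R'}\setminus E_R)$ for each $R'>R$. Hence (\ref{t2}) holds for $\mu$ as well. Choosing $R=L^{-1/130}$ and $\eta=R^{-3}$ in (\ref{t2}) and (\ref{t3}) proves the first assertion.

The reduced map has rotation number $0$ when $\alpha\le-\min\psi_\omega$, and rotation number $1$ when $\beta\le\max\psi_\omega$. The integral of $1/(\alpha\beta)$ over $\mathcal T\cap\{\alpha\le t\}$ is $\Li_2(t)$. This gives (\ref{lower}).

To get (\ref{both}), let $L\to0$ in Theorem \ref{weak}. By the equidistribution of Farey fractions, the points $(p/q,qL)$ with weights $L/q$ converge on bounded sets to the measure $(6/\pi^2)\,d\omega\,ds$. The function $w_\omega(s)$ is continuous and bounded by $\kappa\min(1,s^{-2})$, so the series converges to the integral.
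\end{proof}

For unidirectional coupling, monotonicity can be dropped if we accept convergence in the mean.

\begin{theorem}\label{mean}
Let $\psi$ be independent of $\omega$ and satisfy (H1), and let $u+\psi(u)$ map $J$ into itself. Let $\Pi_r(L)$ be the measure of those $\omega\in[0,1)$ for which $F_\omega$ has at least $r$ cycles with multipliers in $(-1,1)$. Let $B_r\subset\mathcal T$ be the set where the reduced map has this property. Then
\[
\lim_{L_0\to0}\frac1{L_0}\int_{L_0}^{2L_0}\Bigl|\Pi_r(L)-\frac6{\pi^2}\int_{B_r}\frac{d\alpha\,d\beta}{\alpha\beta}\Bigr|\,dL=0 .
\]
\end{theorem}

\begin{proof}
The set $B_r$ is relatively open, and $\Pi_r(L)=\mu_L([0,1)\times B_r)$ by Proposition \ref{red}. For $\omega\in(0,1)$ the pair $q_\pm$ determines $p_\pm$. For a fixed pair, $(\omega,L)\mapsto(\alpha,\beta)$ is injective and $d\omega\,dL=L^3d\alpha\,d\beta$. At most $1/(\alpha\beta L_0^2)$ pairs satisfy $q_+\alpha+q_-\beta\le1/L_0$. So the distribution of $(\alpha,\beta)$, averaged over $L\in[L_0,2L_0]$, has density at most $8/(\alpha\beta)$.

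Approximate the indicator of $B_r$ by a bounded continuous function, in the integral norm with weight $1/(\alpha\beta)$. The density bound controls the mean error uniformly in $L_0$. For the continuous function we have convergence, since Lemma \ref{equi} and the equality of masses give $\mu_L\to\mu$ weakly.
\end{proof}

For the map (\ref{one}), Theorem \ref{mean} applies at least when $0\le\gamma\le L$, well past the loss of monotonicity at $\gamma\approx0.36L$. This follows from $Cu^2(\frac12-u)\le C/54<1$ on $[0,1]$ and the symmetry $h(1-u)=-h(u)$.

\section{Consequences for Pathological Heart Rhythms}

Let us take the two sources to be the sinus node and an ectopic focus, as in modulated parasystole, with the PRC (\ref{h}).

For unidirectional coupling and small $\hat\gamma=|\gamma|/(1-\delta)$, Theorem \ref{weak} gives the probability of a periodic rhythm:
\begin{equation}\label{card}
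\Lambda_L([0,1))=|\gamma|\sum_{q\ge1}\frac{\varphi(q)}q\,w_h\bigl(q(1-\delta)\bigr)+O\Bigl(\hat\gamma^2\log^3\frac1{\hat\gamma}\Bigr).
\end{equation}
Here $w_h$ is the function $w$ for $\psi=h$. The Euler--Maclaurin formula terminates for a polynomial and yields
\[
w_h(s)=C\osc_v\Bigl[\frac{D_3}{6s^2}+\frac{D_4}{2s^3}+\frac{D_5}{2s^4}+\frac{D_6}{6s^5}\Bigr],\qquad
D_k=\bar B_k(v-s)-(-1)^k\bar B_k(v),
\]
where $\bar B_k$ are the periodic Bernoulli functions. As $\delta\to1$, the series in (\ref{card}) is asymptotic to $6\pi^{-2}(1-\delta)^{-1}\int_0^\infty w_h$, and $\int_0^\infty w_h\ge4/5$. So while $|\gamma|\ll1-\delta$, refractoriness increases the probability of locking by a factor of order $1/(1-\delta)$. This is a quantitative form of the widening observed in [Loskutov {\it et al.}, 2002].

For monotone mutual coupling and coprime $N,M$ with $N+M\le1/(1-\delta)$, Proposition \ref{short} and (\ref{two}) show that the $N:M$ area is exactly
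\[
|Na-M|\le\tfrac25\max(|\gamma|,|\varepsilon|).
\]
The curve $h$ crosses each nonzero level in $(-\frac25,\frac25)$ once upwards and once downwards. Hence for $0<|Na-M|<\frac25\min(|\gamma|,|\varepsilon|)$ there are exactly two stable rhythms, both with ratio $N:M$. In one only the sinus node is reset, and in the other only the focus.

Finally, (\ref{shortw}) and (\ref{tail}) show that the areas with $q(1-\delta)$ outside $[1/S,S]$ have total measure $O(\kappa S^{-\theta})$. So for a long refractory time, a typical locked pattern repeats only after a number of beats of order $1/(1-\delta)$. A diagram showing a fixed list of ratios $N:M$ misses almost all of the locking as $\delta\to1$.

\section{Concluding Remarks}

Two pacemakers with refractory time, firing in any order, are described by a single circle map. For monotone resetting we have bounded all its locking areas uniformly in $\delta$ and found their total measure for weak coupling and for long refractory time. Although each area degenerates into a line as $\delta\to1$, the probability of locking has a positive limit. That limit is an average, with an explicit weight, of the phase diagrams with $\delta<1/2$.

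The limit is taken with $\gamma/(1-\delta)$ and $\varepsilon/(1-\delta)$ fixed. We make no claim about fixed amplitudes, for which a pulse eventually throws the phase out of the window. Where resetting is not monotone, only the mean convergence of Theorem \ref{mean} is proved. We do not claim that the exponent in Theorem \ref{limit} or the power of the logarithm in Theorem \ref{weak} is optimal.

\section*{References}
\begingroup
\parindent=-15pt \leftskip=15pt

\hspace*{-15pt}Arnold, V. I. [1961] ``Small denominators I. Mappings of the circumference onto itself,'' {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 25}, 21--86.

Banerjee, K. [2014] ``Boundaries of the Arnol'd tongues and the standard family,'' arXiv:1402.4756.

Boca, F. P., Cobeli, C. \& Zaharescu, A. [2000] ``Distribution of lattice points visible from the origin,'' {\em Commun. Math. Phys.} {\bf 213}, 433--470.

Boyland, P. [2025] ``Pinched Arnol'd tongues for families of circle maps,'' arXiv:2506.02988.

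Buescu, J. \& Oliveira, H. M. [2026] ``Winding number forces universal synchronisation,'' arXiv:2610.15686.

Caglioti, E. \& Golse, F. [2010] ``On the Boltzmann--Grad limit for the two dimensional periodic Lorentz gas,'' {\em J. Stat. Phys.} {\bf 141}, 264--317.

Figueras, J.-L., Haro, A. \& Luque, A. [2020] ``Effective bounds for the measure of rotations,'' {\em Nonlinearity} {\bf 33}, 700--741.

Glass, L., Guevara, M. R., Shrier, A. \& Perez, R. [1983] ``Bifurcation and chaos in a periodically stimulated cardiac oscillator,'' {\em Physica D} {\bf 7}, 89--101.

Glass, L., Goldberger, A. L. \& B\'elair, J. [1986] ``Dynamics of pure parasystole,'' {\em Am. J. Physiol.} {\bf 251}, H841--H847.

Herman, M. R. [1977] ``Mesure de Lebesgue et nombre de rotation,'' {\em Lecture Notes in Math.} {\bf 597}, 271--293.

Herman, M. R. [1979] ``Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations,'' {\em Publ. Math. IH\'ES} {\bf 49}, 5--233.

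Loskutov, A., Rybalko, S. \& Zhuchkova, E. [2002] ``A model of cardiac tissue as a conductive system with interacting pacemakers and refractory time,'' arXiv:nlin/0212025.

Marklof, J. [2000] ``The $n$-point correlations between values of a linear form,'' {\em Ergod. Th. Dynam. Sys.} {\bf 20}, 1127--1172.

Rybalko, S. \& Zhuchkova, E. [2005] ``A generalized model of active media with a set of interacting pacemakers: Application to the heart beat analysis,'' arXiv:nlin/0506032.

Slater, N. B. [1967] ``Gaps and steps for the sequence $n\theta$ mod 1,'' {\em Proc. Cambridge Philos. Soc.} {\bf 63}, 1115--1123.

\'Swi\k{a}tek, G. [1988] ``Rational rotation numbers for maps of the circle,'' {\em Commun. Math. Phys.} {\bf 119}, 109--128.

Tsujii, M. [1992] ``Rotation number and one-parameter families of circle diffeomorphisms,'' {\em Ergod. Th. Dynam. Sys.} {\bf 12}, 359--363.

\endgroup
\end{document}
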